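# A short proof of Schneider's theorem on von Neumann's problem for locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider proved that a locally compact group is non-amenable if and only if the free group $F_2$ acts freely on it by clopen (equivalently, Borel) piecewise translations with a Borel fundamental domain. We give a short proof that does not invoke the theorems of Whyte, Rosenblatt, Rickert or Feldman–Greenleaf. Its main step replaces the construction of regular forests by an explicit formula for the action. We also show that the Borel form of the theorem, and with it Paterson's theorem on Borel paradoxical decompositions, needs no structure theory.

## 1. Introduction

Locally compact groups are Hausdorff, and no countability assumption is made. A locally compact group $G$ is *amenable* if $C_b(G)$ has a left-invariant mean.

Let $\mathscr C(G)$, respectively $\mathscr B(G)$, be the group of bijections of $G$ that agree with a left translation on each piece of some finite clopen, respectively Borel, partition of $G$. Let $F_2$ be the free group on $a,b$.

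**Theorem 1** (Schneider [S, Theorem 1.4]). *For a locally compact group $G$ the following are equivalent.*

1. *$G$ is not amenable.*
2. *There are a homomorphism $\varphi\colon F_2\to\mathscr C(G)$ and a Borel map $\psi\colon G\to F_2$ with $\psi(\varphi(w)x)=w\psi(x)$ for all $w\in F_2$ and $x\in G$.*
3. *The same holds with $\mathscr B(G)$ in place of $\mathscr C(G)$.*

### Previous work

For finitely generated groups the theorem is due to Whyte [W]. Paterson [P] proved that every non-amenable locally compact group has a Borel paradoxical decomposition. Refining Paterson's argument, Schneider takes an almost connected open subgroup $H$ and distinguishes two cases.

If $H$ is not amenable, he quotes Rickert's theorem [R] for a discrete free subgroup and the Feldman–Greenleaf theorem [FG] for a Borel cross-section.

If $H$ is amenable, he extends Whyte's theorem to coarse spaces and applies it to $G/H$. Rosenblatt's Følner criterion and the harem theorem give a three-to-one map. The cycles of its graph are removed by rerouting edges along infinite rays. The resulting 4-regular forest is turned into an $F_2$-action, which is then lifted to $G$. Marks and Unger [MU, §6] also remove cycles in their Baire measurable version of Whyte's theorem. I know of no later simplification of Schneider's proof.

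### What is new

* **A direct construction of the action (Lemma 2).** Five injections with disjoint images give both $\varphi$ and $\psi$ by explicit formulas. There are no forests, cycles or choices of orbit representatives. The construction works in any invariant $\sigma$-algebra, so it is carried out on $G$ itself and no action has to be lifted.
* **A proof of (1)⇔(3) without structure theory (Section 4).** It uses Haar measure and the marriage theorem, and has no case distinction. It also reproves Paterson's theorem.

The complete proof of Theorem 1 is in Sections 2 and 3 and does not depend on Section 4. It keeps the Paterson–Schneider case distinction. The passage from expansion to injections by the marriage theorem is classical; see [CGH]. The arguments in Case 2 are standard and are written out in place of the citations of [R] and [FG].

### Background used

Apart from basic facts about Haar measure, weak\* compactness and the non-amenability of $F_2$, we use the following textbook results.

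* **(A) Marriage theorem** [H]. An arbitrary indexed family of finite sets has distinct representatives if, for every $n$, any $n$ of its members have at least $n$ elements in their union.
* **(B) Gleason–Yamabe theorem** [T, Theorem 1.1.13]. Every locally compact group has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a Lie group. Shrinking $H$, we may take $H/K$ connected.
* **(C) Amenability** [G]. Compact groups and solvable locally compact groups are amenable. Amenability is preserved by extensions.
* **(D) Lie theory.** The radical of a connected Lie group is a closed solvable normal subgroup with semisimple quotient [V, §3.18]. The Lie algebra of a non-compact connected semisimple Lie group contains $\mathfrak{sl}_2(\mathbb R)$ [K, Theorem 4.69 and Proposition 6.52]. Every finite-dimensional real $\mathfrak{sl}_2(\mathbb R)$-module is a direct sum of symmetric powers of $\mathbb R^2$ [B, Ch. VIII, §1].

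Structure theory of this kind already enters the earlier proof through Rickert's theorem.

## 2. Two lemmas

Let a group $G$ act on a set $X$, and let $\mathcal A$ be a $G$-invariant $\sigma$-algebra on $X$. Call a map from a subset of $X$ to $X$ an *$\mathcal A$-map* if its domain has a finite partition into members of $\mathcal A$, on each of which it agrees with an element of $G$.

Images and preimages of members of $\mathcal A$ under $\mathcal A$-maps lie in $\mathcal A$. Composites of $\mathcal A$-maps, and inverses of injective ones, are again $\mathcal A$-maps.

**Lemma 2.** *Suppose there are five injective $\mathcal A$-maps $X\to X$ with pairwise disjoint images. Then there are an action $\varphi$ of $F_2$ on $X$ by $\mathcal A$-maps and an $\mathcal A$-measurable map $\psi\colon X\to F_2$ with $\psi(\varphi(w)x)=w\psi(x)$ for all $w$ and $x$.*

*Proof.* Name the maps $f_a,f_{a^{-1}},f_b,f_{b^{-1}}$ and $r$. The first four will spell a word, and $r$ will mark its end. For a reduced word $w=s_1\cdots s_n$, $n\geq0$, put
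$$j(w,x)=f_{s_1}\circ\dots\circ f_{s_n}\circ r\,(x).$$
The map $j\colon F_2\times X\to X$ is injective. Indeed, exactly one of the five images contains $j(w,x)$. This tells us the first letter of $w$, or that $w$ is empty. Undoing the corresponding map and repeating, we recover $w$ and $x$.

So $F_2$ acts on the image $Z$ of $j$ by
$$v\cdot j(w,x)=j(vw,x).$$
The sets $Z_w=j(\{w\}\times X)$ lie in $\mathcal A$, and so does their countable union $Z$. A letter $s$ acts as $(f_{s^{-1}})^{-1}$ on $Z\cap f_{s^{-1}}(X)$, and as $f_s$ on the rest of $Z$. Hence the action is by $\mathcal A$-maps.

We move it from $Z$ to $X$ by the Schröder–Bernstein trick. Put $Y=\bigcup_{n\ge0}r^n(X\setminus Z)\in\mathcal A$. Since $r(X)\subseteq Z$, we have $r(Y)=Z\cap Y$. Also $X\setminus Y=Z\setminus Y$. Thus the $\mathcal A$-map $h$ that equals $r$ on $Y$ and the identity elsewhere is a bijection $X\to Z$. Set
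$$\varphi(v)x=h^{-1}(v\cdot h(x)),\qquad \psi=w\ \text{ on }h^{-1}(Z_w).$$
These maps are as required, because $v\cdot Z_w=Z_{vw}$. ∎

The second lemma is the easy direction of Følner's criterion. Its case (ii) is needed only in Section 4.

**Lemma 3.** *Let $G$ be a non-amenable locally compact group and let $M>1$. Let $(X,|\cdot|)$ be either*

*(i) the discrete space $G/H$ with counting measure, where $H$ is an amenable open subgroup, or*

*(ii) $G$ with left Haar measure.*

*Then there is a finite set $E\subseteq G$ with $|EA|\ge M|A|$ for all compact $A\subseteq X$.*

*Proof.* For $u\in C_b(G)$ define $\bar u\in C_b(X)$ as follows. In case (i), take a left-invariant mean $\nu$ on $C_b(H)$ and put $\bar u(xH)=\nu(h\mapsto u(xh))$. This is well defined by invariance of $\nu$. In case (ii), put $\bar u=u$. The map $u\mapsto\bar u$ commutes with left translations. Each compact $B\subseteq X$ with $|B|>0$ gives a mean $m_B(u)=|B|^{-1}\int_B\bar u$ on $C_b(G)$.

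Suppose the lemma fails. Given a finite set $E\ni e$ and $n\ge1$, there is then a compact $A$ with $|E^nA|<M|A|$. So one of the sets $B=E^kA$, $0\le k<n$, satisfies $|EB|<M^{1/n}|B|$. For $g\in E$ and $\|u\|_\infty\le1$ we get
$$\bigl|m_B(u(g\,\cdot))-m_B(u)\bigr|\le\frac{|gB\,\triangle\,B|}{|B|}\le\frac{2|EB\setminus B|}{|B|}\le2(M^{1/n}-1).$$
A weak\* cluster point of these means, as $E$ and $n$ increase, is left-invariant. This contradicts non-amenability. ∎

## 3. Proof of Theorem 1

**(2)⇒(3)** is trivial.

**(3)⇒(1).** Suppose $m$ is a left-invariant mean on $C_b(G)$. Let $|\cdot|$ be left Haar measure and let $V$ be a compact neighbourhood of $e$. For Borel $B\subseteq G$ put
$$\mu(B)=m\bigl(x\mapsto|B\cap xV|/|V|\bigr).$$
The function in brackets is continuous, since $|xV\triangle yV|\to0$ as $y\to x$. So $\mu$ is a finitely additive left-invariant probability measure on the Borel sets. By finite additivity it is $\mathscr B(G)$-invariant. Then $S\mapsto\mu(\psi^{-1}(S))$ is a finitely additive invariant probability measure on all subsets of $F_2$, which is impossible.

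**(1)⇒(2).** Take $H$ and $K$ as in (B).

**Case 1: $H$ is amenable.** Take $E$ from Lemma 3(i) with $M=5$. The finite sets $Ec\subseteq G/H$, indexed by $(i,c)\in\{1,\dots,5\}\times G/H$, satisfy the hypothesis of (A). So there are $g_{i,c}\in E$ such that the cosets $g_{i,c}\,c$ are pairwise distinct. The five maps
$$f_i\colon G\to G,\qquad f_i(x)=g_{i,xH}\,x,$$
are therefore injective with disjoint images. They are $\mathcal A$-maps for the $\sigma$-algebra $\mathcal A$ of all unions of left cosets of $H$. Every member of $\mathcal A$ is clopen, so Lemma 2 gives (2).

**Case 2: $H$ is not amenable.** We find a discrete free subgroup and a Borel fundamental domain for it.

Let $L$ be the quotient of $H/K$ by its radical. By (C), $L$ is not compact. By (D), its Lie algebra $\mathfrak l$ contains $\mathfrak{sl}_2(\mathbb R)$. Under the adjoint action of this subalgebra, $\mathfrak l$ is a sum of symmetric powers of $\mathbb R^2$, not all trivial.

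The group $\mathrm{SL}_2(\mathbb R)$ acts on these symmetric powers. In the monomial basis this gives a representation $\rho\colon\mathrm{SL}_2(\mathbb R)\to\mathrm{GL}(\mathfrak l)$ that takes integer matrices to integer matrices and has kernel in $\{\pm I\}$. Since $\rho(\exp\xi)=e^{\operatorname{ad}\xi}=\operatorname{Ad}(\exp_L\xi)$, the image of $\rho$ lies in the image of the continuous homomorphism
$$\theta\colon H\to L\xrightarrow{\ \operatorname{Ad}\ }\mathrm{GL}(\mathfrak l).$$
Choose $a,b\in H$ with
$$\theta(a)=\rho\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\theta(b)=\rho\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
The two $2\times2$ matrices freely generate a free group, by the usual ping-pong on $\{|x|>|y|\}$ and $\{|x|<|y|\}$. That group is torsion-free, so $\rho$ is injective on it. Thus $\theta$ sends every non-trivial reduced word in $a,b$ to an integer matrix other than $I$. It follows that $\langle a,b\rangle$ is free on $a,b$ and discrete. Identify it with $F_2$, and let $\varphi$ be its action on $G$ by left translation.

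Choose an open neighbourhood $U\subseteq H$ of $e$ with $UU^{-1}\cap F_2=\{e\}$. The group $H$ is $\sigma$-compact, because $K$ is compact and $H/K$ is connected. So $H=\bigcup_{n\in\mathbb N}Uh_n$ for some $h_n\in H$. Write $G=\bigsqcup_{t\in T}Ht$ and put $U_n=Uh_nT$. These open sets cover $G$.

For fixed $n$ the sets $wU_n$, $w\in F_2$, are pairwise disjoint. Indeed, $wuh_nt=u'h_nt'$ forces $t=t'$, and then $w=u'u^{-1}=e$. Therefore the Borel set
$$D=\bigcup_n\Bigl(U_n\setminus\bigcup_{k<n}F_2U_k\Bigr)$$
meets every orbit exactly once, namely in the first $U_n$ that the orbit meets. Setting $\psi=w$ on $wD$ gives (2). ∎

**Remark.** For connected $G$, any proof of (2) must produce a discrete free subgroup. In that case $\mathscr C(G)=G$, and $D=\psi^{-1}(e)$ has positive Haar measure. By Steinhaus's theorem $DD^{-1}$ is a neighbourhood of $e$, and it contains no $\varphi(w)$ with $w\ne e$. This is the reason for the Lie theory in Case 2.

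## 4. Complement: the Borel form without structure theory

By Lemma 2, applied to the Borel $\sigma$-algebra, the next proposition gives a second proof of (1)⇒(3). It uses none of (B), (C), (D). The idea is to imitate Case 1 with a compact neighbourhood in place of $H$. Overlaps are removed by a known halving argument for independent transversals; cf. [A].

**Proposition 4.** *If $G$ is a non-amenable locally compact group and $\mathcal A$ is its Borel $\sigma$-algebra, then there are five injective $\mathcal A$-maps $G\to G$ with pairwise disjoint images.*

*Proof.* Write $|\cdot|$ for left Haar measure and $\#$ for cardinality. Let $V$ be a compact symmetric neighbourhood of $e$. Let $P\subseteq G$ be maximal such that the sets $pV$, $p\in P$, are pairwise disjoint. Then $G=PV^2$, and
$$\#(P\cap xC)\le|CV|/|V|\qquad(x\in G,\ C\text{ compact}).$$
In particular the family $(pV^2)_{p\in P}$ is locally finite. Join distinct $p,q\in P$ by an edge if $pV^4\cap qV^4\ne\emptyset$. By the same bound, this graph has bounded degree. Greedy colouring along a well-ordering splits its edges into finitely many matchings, say $k$.

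*Matching.* Take $E$ from Lemma 3(ii) with $M=5\cdot2^k|V^3|/|V|$. For finite $A\subseteq P$, let $N(A)$ be the finite set $P\cap EAV^2$. Every point of $EA$ lies in $qV^2$ for some $q\in P$, and this $q$ belongs to $N(A)$. So $EAV\subseteq N(A)V^3$, and
$$\#N(A)\,|V^3|\ge|EAV|\ge M|AV|=5\cdot2^k\,\#A\,|V^3|.$$
Apply (A) to $5\cdot2^k$ copies of each set $N(\{p\})$. This gives pairwise disjoint sets $T_{i,p}\subseteq N(\{p\})$ of size $2^k$, for $1\le i\le5$ and $p\in P$.

*Halving.* Take one of the $k$ matchings. Split every $T_{i,p}$ into pairs, which form another matching. A union of two matchings has no odd cycle, so it is bipartite. Keep only the vertices on one side. Every $T_{i,p}$ is halved, and no edge of the chosen matching joins two surviving vertices.

Do this for each of the $k$ matchings in turn. One point $q_{i,p}$ remains in each $T_{i,p}$, and the sets $q_{i,p}V^4$ are pairwise disjoint. Choose $g_{i,p}\in E$ with $q_{i,p}\in g_{i,p}\,pV^2$. Then the sets $g_{i,p}\,pV^2\subseteq q_{i,p}V^4$ are pairwise disjoint too.

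*The maps.* For $g\in E$ let $C_{i,g}=\bigcup\{pV^2:g_{i,p}=g\}$, which is closed by local finiteness. For each $i$, these finitely many sets cover $G$. Order $E$, and put $f_i(x)=gx$ for the first $g$ with $x\in C_{i,g}$. Each $f_i$ is an $\mathcal A$-map.

For every $i$ and $x$ there is $p$ with $x\in pV^2$ and $f_i(x)=g_{i,p}\,x$. By the disjointness above, the point $f_i(x)$ determines $(i,p)$, and hence $x$. So the $f_i$ are injective with disjoint images. ∎

Paterson's theorem [P] follows at once. The Schröder–Bernstein step of Lemma 2, with $r=f_1$ and $Z=G\setminus f_2(G)$, gives an injective $\mathcal A$-map $h$ with $G=h(G)\sqcup f_2(G)$. This is a Borel paradoxical decomposition of $G$.
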